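\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\title[Power equations in finitely connected domains]
{Positive solutions of power equations\\ in finitely connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all real $\lambda$ and $k$ for which $\Delta u=\lambda u^k$ has a
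positive solution vanishing on the boundary except at one point. The domain is
any bounded finitely connected planar domain without punctures, and no boundary
regularity is assumed. For absorption the answer is a uniform bound on one Green
potential when $k\le1$, and the convergence of a truncated Green integral when
$k>1$. The admissible exponents form a subinterval of $(-1,5)$, which we compute
for curvilinear polygons. If the boundary is Lipschitz near the exceptional
point, solvability implies the existence of uncountably many unbounded solutions,
except at the first linear eigenvalue. In particular, the singular branch of the
source equation is realized at every corner for every supercritical power.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Problem~50 of Maz'ya's collection~\cite[Section~6.4]{Mazya} concerns the positive
solutions of
\begin{equation}\label{eq:P}
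 \Delta u=\lambda u^k\quad\text{in }\Om,\qquad
 u=0\quad\text{on }\partial\Om\setminus\{O\},\qquad \lambda,k\in\R,
\end{equation}
in a bounded planar domain with an angular point $O$. Hu, Long, Tao, Wu, and
Zou~\cite[Theorem~1.1]{H} settled the existence question when the boundary is
$C^2$ apart from a single corner of angle $\theta\in(0,2\pi)$ at $O$. For
absorption, $\lambda>0$, they found the range $-1<k<1+2\theta/\pi$. For sources,
$\lambda<0$, their theorem counts bounded solutions. It leaves open whether a
solution that is singular at $O$ exists when $k>1+2\theta/\pi$.

We strengthen that theorem in two ways. Theorem~\ref{thm:main} gives the exact
existence range with no regularity assumption on the boundary, at $O$ or
elsewhere. Cusps, slits, spirals, and fractal boundaries are allowed.
Theorem~\ref{thm:singular} gives the exact range for unbounded solutions when the
boundary is Lipschitz near $O$, and hence in all the domains of~\cite{H}.

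\subsection{Notation}
Throughout, $\Om\subset\R^2$ is a bounded domain with finitely many boundary
components, none of which is a point. Boundary points are understood as prime
ends, and $O$ is one of them. If $\partial\Om$ consists of disjoint Jordan curves,
these are the usual boundary points. As in~\cite{H}, a \emph{natural solution}
of~\eqref{eq:P} is a positive classical solution in $\Om$ that tends to zero at
every boundary point other than $O$.

Put $d(x)=\dist(x,\partial\Om)$. We write $G$ for the Dirichlet Green kernel of
$-\Delta$, $\G$ for the corresponding integral operator, and $\Lambda_1$ for the
first Dirichlet eigenvalue. A point $x_*\in\Om$ is fixed, and $K$ is the Martin
kernel at $O$ with $K(x_*)=1$.

\subsection{Existence}
\begin{theorem}\label{thm:main}
Problem~\eqref{eq:P} has a natural solution exactly in the following cases:
\begin{enumerate}
\item $\lambda=0$;
\item $\lambda<0$ and $k\ne1$;
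\item $\lambda<0$, $k=1$, and $-\lambda\le\Lambda_1$;
\item $\lambda>0$, $k\le1$, and
\begin{equation}\label{eq:A}
 \sup_\Om\frac{\G[K^k]}{K}<\infty\,;
\end{equation}
\item $\lambda>0$, $k>1$, and
\begin{equation}\label{eq:B}
 \G\big[\min\{K^k,\,Kd^{-2}\}\big](x_*)<\infty\,.
\end{equation}
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:forms} rewrites \eqref{eq:A} and~\eqref{eq:B} as integral tests for
the derivative of a conformal map. Neither condition involves $\lambda$. Let
$I(\Om,O)$ be the set of $k$ for which~\eqref{eq:P} has a natural solution when
$\lambda>0$.

\begin{corollary}\label{cor:universal}
The set $I(\Om,O)$ is an interval, and $1\in I(\Om,O)\subset(-1,5)$. It equals
$(-1,5)$ for a cardioid with $O$ at the cusp.
\end{corollary}

\begin{corollary}\label{cor:polygon}
Let $\partial\Om$ consist of disjoint piecewise $C^{1,\alpha}$ Jordan curves, with
interior angle $\theta\in(0,2\pi]$ at $O$ and angles
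$\theta_1,\dots,\theta_n\in(0,2\pi]$ at the other vertices. Put
$\theta_-=\min\{\pi,\theta_1,\dots,\theta_n\}$. Then
\[
 I(\Om,O)=\Big(1-\frac{2\theta_-}{\pi},\ 1+\frac{2\theta}{\pi}\Big).
\]
\end{corollary}

The case $n=0$ recovers~\cite[Theorem~1.1]{H}. Maz'ya's model domain, the
truncated sector, has two further right angles and is not covered by that theorem.
Its range is $0<k<1+2\theta/\pi$. If the arcs at $O$ are merely $C^1$, the
critical exponent can be admissible; see Remark~\ref{rem:endpoint}.

\subsection{Singular solutions and nonuniqueness}
\begin{theorem}\label{thm:singular}
Suppose that one of the conditions of Theorem~\ref{thm:main} holds and that
$(\lambda,k)\ne(-\Lambda_1,1)$. If $\lambda<0$ and $k>1$, assume in addition that
$\Om$ coincides near $O$ with the region above a Lipschitz graph.
Then~\eqref{eq:P} has uncountably many unbounded natural solutions. For
$(\lambda,k)=(-\Lambda_1,1)$ every natural solution is bounded.
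\end{theorem}

In the domains of~\cite{H}, with $\lambda<0$ and $k>1+2\theta/\pi$, every unbounded
solution has a separable profile of order $|x-O|^{-2/(k-1)}$
by~\cite[Theorem~1.10]{H}. Theorem~\ref{thm:singular} shows that this alternative
always occurs. We do not know whether its Lipschitz assumption can be removed.
Infinitely connected domains are not treated here.

\subsection{Related results}
For $k<0$ and a prescribed harmonic part, a bound of the form~\eqref{eq:A} governs
solvability by the work of Grigor'yan and Verbitsky~\cite{GV}. What must be added
is that every natural solution has a harmonic majorant. For $-1<k<0$ this is
proved in~\cite[Theorem~1.2]{H} for corner domains, and by Long, Tao, and
Zou~\cite[Theorem~2.2]{LTZ} for Lipschitz domains. We derive it in general from an
interior Harnack inequality of~\cite{H}.

For $0<k<1$ the sufficiency of~\eqref{eq:A} is a standard barrier argument;
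compare~\cite{GV,H}. Its necessity says that the failure of~\eqref{eq:A} forces
every nonnegative solution to have an interior zero. We have not found this in the
literature, even for Lipschitz domains.

Superlinear absorption in Lipschitz domains is the subject of
Marcus--V\'eron~\cite{MV} and Ancona--Marcus~\cite{AM}. There the finiteness of
$\G[K^k]$ is the basic admissibility condition for a point mass, and~\cite{AM}
relates arbitrary positive solutions to those with a harmonic majorant. We claim
no novelty for case~(5) in Lipschitz domains. Our proof does not use that theory.

For superlinear sources, del Pino, Musso, and Pacard~\cite{DMP} constructed
boundary singularities in smooth domains at and slightly above the critical
exponent. Song and Zou~\cite{SZ} reached the whole Sobolev-subcritical range in
smooth domains of any dimension; see also Ao, Katayama, and Wei~\cite{AKW}. At
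corners, existence was known at the critical exponent~\cite[Theorem~1.17]{H} and,
under further geometric assumptions, slightly above it~\cite{HMR}. These
constructions start from a model solution in a half-space or cone, whereas a
Lipschitz boundary need not have a tangent cone. We use instead the index argument
of de~Figueiredo, Lions, and Nussbaum~\cite{FLN}, with a forcing term whose
support shrinks to $O$. Compactness comes from a doubling argument in the style
of~\cite{PQS} and from Rellich's identity.

\subsection{Organization and conventions}
Section~\ref{sec:linear} contains the conformal model and a half-disc inequality,
which is the main tool for both $0<k<1$ and $k>1$.
Sections~\ref{sec:elementary}--\ref{sec:supersource} treat the different ranges of
$(\lambda,k)$, and Section~\ref{sec:range} assembles the results. The notation
$a\asymp b$ means that $a/b$ lies between two positive constants. Integrals
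without a differential are taken with respect to area. The Green operator of an
open set $U$ is $\G_U$.

\section{Geometry and linear estimates}\label{sec:linear}
\subsection{The conformal model}
By Koebe's theorem there is a conformal map $f:D\to\Om$, where $D$ is the upper
half-plane $\Hp$ minus finitely many disjoint closed discs contained in $\Hp$.
We arrange that $\infty$ corresponds to $O$, and we write $\partial D$ for the
finite part of the boundary. For $z\in D$ put
\[
 y=\operatorname{Im}z,\qquad \delta(z)=\dist(z,\partial D),\qquad m=|f'|^2 .
\]
Then $u$ is a natural solution exactly when $v=u\circ f$ is a positive solution of
$\Delta v=\lambda mv^k$ that vanishes continuously on $\partial D$. We always
extend $v$ by zero. If $\lambda>0$, the extension is subharmonic in the plane.
Fix $R_0$ such that every $z\in\Hp$ with $|z|\ge R_0$ lies in $D$ and satisfies
$y/2\le\delta(z)\le y$.

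Koebe's distortion theorem gives
\begin{equation}\label{eq:koebe}
 d\circ f\asymp\delta\sqrt m,\qquad |\nabla\log m|\le C/\delta .
\end{equation}
With $g=\min\{1,G(x_*,\cdot)\}$ we also have
\begin{equation}\label{eq:kernels}
 G(f(z),f(\zeta))\asymp
 \log\Big(1+\frac{\delta(z)\delta(\zeta)}{|z-\zeta|^2}\Big),\qquad
 K\circ f\asymp\delta,\qquad g\circ f\asymp\frac{\delta}{1+|z|^2}.
\end{equation}
The first estimate is classical for bounded smooth planar
domains~\cite[Chapter~6]{CZ}. It passes to $D$ because the quotient inside the
logarithm is M\"obius invariant up to constants. The other two follow from it. For
a locally bounded $\phi\ge0$, the potential $\G[\phi]$ is finite at one point, or
at all points, exactly when $\int_\Om g\phi<\infty$.

\subsection{Potentials and masses}
Let $C_0(\Om)$ be the space of continuous functions that vanish on the whole
boundary. Since $\Om$ is regular for the Dirichlet problem, $\G$ maps $L^2(\Om)$
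into $C_0(\Om)$ and is compact from $L^\infty(\Om)$ to $C_0(\Om)$. Put
$\tau=\G[1]$. The Cranston--McConnell inequality~\cite{CM} states that
\begin{equation}\label{eq:CM}
 \G_U[h]\le C_*|U|\,h
\end{equation}
for every bounded open planar set $U$ and every positive harmonic function $h$ on
$U$, with an absolute constant $C_*$.

If $0<\underline u\le\overline u$ are a subsolution and a supersolution in $\Om$,
there is a solution between them. This follows by monotone iteration on a smooth
exhaustion and interior estimates.

We say that $u$ has \emph{mass} $c$ if $|u-cK|$ is bounded by a finite Green
potential. A harmonic function lying below a potential is nonpositive. Hence the
mass is unique, and a function of positive mass is unbounded, because $K$ is.

\begin{lemma}\label{lem:forms}
Conditions \eqref{eq:A} and~\eqref{eq:B} are equivalent, respectively, to
\begin{gather}
 \sup_{\xi\in\partial D}\int_D\frac{\delta^{k+1}m}{|z-\xi|^2}<\infty,
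 \label{eq:Ac}\\
 \int_D\frac{\min\{\delta^{k+1}m,1\}}{1+|z|^2}<\infty.\label{eq:Bc}
\end{gather}
\end{lemma}
\begin{proof}
For~\eqref{eq:B}, change variables and use \eqref{eq:koebe}
and~\eqref{eq:kernels}. In the same way, \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:Aprime}
 \int_D\log\Big(1+\frac{\delta(z)\delta(\zeta)}{|z-\zeta|^2}\Big)
 \delta(\zeta)^km(\zeta)\dd A(\zeta)\le C\delta(z)\qquad(z\in D).
\end{equation}
Divide by $\delta(z)$ and let $z\to\xi$. Fatou's lemma gives~\eqref{eq:Ac}.

Conversely, assume~\eqref{eq:Ac}, and let $\xi$ be a boundary point nearest to
$z$. On $B=B(z,\delta(z)/2)$ both $\delta$ and $m$ are comparable to their values
at $z$. Thus~\eqref{eq:Ac} gives $\delta(z)^{k+1}m(z)\le C$, and $B$ contributes
at most $C\delta(z)^{k+2}m(z)\le C\delta(z)$ to~\eqref{eq:Aprime}. Outside $B$ we
have $|\zeta-\xi|\le3|\zeta-z|$. There we use $\log(1+s)\le s$ and~\eqref{eq:Ac}.
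\end{proof}

\subsection{Estimates on half-discs}
Write $B_r^+=\{z\in\Hp:|z|<r\}$.

\begin{lemma}\label{lem:half}
Let $V\ge0$ be continuous on $\overline{B_R^+}$, subharmonic in $B_R^+$, and zero
on the diameter. Put $\mu=\Delta V$ and
\[
 b(r)=\frac{2}{\pi r}\int_0^\pi V(re^{i\varphi})\sin\varphi\dd\varphi .
\]
Then, for $0<s<\rho\le R$,
\begin{equation}\label{eq:mean}
 b(\rho)-b(s)=\frac1\pi\int_{B_\rho^+}
 \big(\max\{s,|z|\}^{-2}-\rho^{-2}\big)\,y\dd\mu\ \ge0 .
\end{equation}
Let $4r\le R$, $t=b(4r)>0$, and $t'=b(2r)$. Then
\begin{equation}\label{eq:upper}
 V\le Cty\quad\text{in }B_{2r}^+ .
\end{equation}
If moreover $\Delta V\ge WV^k$ with $k>0$ and a measurable $W\ge0$, then
\begin{equation}\label{eq:key}
 \int_{B_r^+}\min\{t^{k-1}y^{k+1}W,\,1\}\le Cr^2\,\frac{t-t'}{t}.
\end{equation}
The constants depend only on $k$.
\end{lemma}
\begin{proof}
Let $h_\rho$ be the harmonic function in $B_\rho^+$ with boundary values $V$, so
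that $V=h_\rho-\G_{B_\rho^+}[\mu]$. The first sine coefficient of $h_\rho$ on the
half-circle of radius $s$ is $b(\rho)s$. The first term in the sine expansion of
the Green kernel of $B_\rho^+$ is
\[
 \frac1\pi\,\frac{r_<}{r_>}\Big(1-\frac{r_>^2}{\rho^2}\Big)\sin\varphi\sin\varphi',
\]
where $r_<\le r_>$ are the two radii. This gives~\eqref{eq:mean}. By odd
reflection and Poisson's formula,
\[
 h_\rho(z)=\frac{\rho^2-|z|^2}{2\pi}\int_0^\pi
 \frac{4y\rho\sin\varphi\;V(\rho e^{i\varphi})}
 {|z-\rho e^{i\varphi}|^2\,|z-\rho e^{-i\varphi}|^2}\dd\varphi .
\]
Hence $h_\rho\asymp b(\rho)y$ on $B_{\rho/2}^+$, and $V\le h_{4r}$
gives~\eqref{eq:upper}.

If $t'\le t/2$, then~\eqref{eq:key} is trivial. Assume $t'>t/2$. Then
$h_{2r}\ge2c_0ty$ on $B_r^+$ for an absolute $c_0>0$. From~\eqref{eq:mean},
\begin{equation}\label{eq:moment}
 \int_{B_{2r}^+}y\dd\mu\le Cr^2(t-t').
\end{equation}
Let $E=\{z\in B_r^+:V<c_0ty\}$. On $B_r^+\setminus E$ we have
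$t^{k-1}y^{k+1}W\le c_0^{-k}t^{-1}yWV^k$, so~\eqref{eq:moment} bounds that part of
the integral in~\eqref{eq:key}.

It remains to bound the area of $E$. The potential
$P=h_{2r}-V=\G_{B_{2r}^+}[\mu]$ satisfies $P\ge c_0ty$ on $E$.
By~\eqref{eq:upper} and the maximum principle, $P\le h_{2r}\le Cty$ on $B_{2r}^+$.
Thus $\int P\dd\mu<\infty$, so $P\in H^1_0(B_{2r}^+)$. Hardy's inequality gives
\[
 c_0^2t^2|E|\le\int_{B_{2r}^+}\frac{P^2}{y^2}\le4\int_{B_{2r}^+}|\nabla P|^2
 =4\int_{B_{2r}^+}P\dd\mu\le Ctr^2(t-t').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
Let $\lambda>0$, and let $u$ be a natural solution with $\G[u^k](x_*)<\infty$.
Then $u\le CK$ and $\G[u^k]\le CK$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:half} to $V=v$ on $\Hp$. By~\eqref{eq:kernels}, the
hypothesis gives $\int_{\{|z|>R_0\}}y|z|^{-2}\dd\mu<\infty$. The measure $\mu$ is
finite on bounded sets. Hence $b$ is bounded by~\eqref{eq:mean}, and $v\le Cy$
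by~\eqref{eq:upper}. Thus $v\le CK\circ f$ for $|z|\ge R_0$, and then in all of
$D$ by the maximum principle. The Riesz decomposition of the nonnegative
superharmonic function $CK-u$ gives $\lambda\G[u^k]\le CK$.
\end{proof}

\section{Harmonic and linear equations}\label{sec:elementary}
For $\lambda=0$, the functions $cK$, $c>0$, are unbounded natural solutions. We
shall need the following known exponential bound; see~\cite{GV}. Let $\lambda>0$,
let $h$ be positive and harmonic in an open set $U\subset\Om$, and put
$\psi=\G_U[h]/h$. Differentiation and~\eqref{eq:CM} give
\begin{equation}\label{eq:exp}
 \Delta(he^{-\lambda\psi})
 =\lambda\big(1+\lambda|\nabla\psi|^2\big)he^{-\lambda\psi}
 \ge\lambda he^{-\lambda\psi},\qquad 0\le\psi\le C_*|\Om| .
\end{equation}

\begin{proposition}\label{prop:linear}
Let $k=1$. If $\lambda>-\Lambda_1$, there is a ray of unbounded natural solutions.
If $\lambda=-\Lambda_1$, the natural solutions are the positive multiples of the
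first eigenfunction. If $\lambda<-\Lambda_1$, there are none.
\end{proposition}
\begin{proof}
For $\lambda>0$, use the subsolution~\eqref{eq:exp} with $U=\Om$ and $h=K$, and
the supersolution $K$.

Let $\lambda=-a$ with $0<a<\Lambda_1$. Choose a compact set $E\subset\Om$ with
$aC_*|\Om\setminus E|\le1/4$. By Dini's theorem there is a compact set
$E'\supset E$ such that, with $A=\Om\setminus E'$, we have
$a\G[K\one_A]\le K/4$ on $E$. Apply the maximum principle in $\Om\setminus E$ to
the potentials of compactly supported truncations of $K\one_A$. This gives
$a\G[K\one_A]\le K/4+a\G_{\Om\setminus E}[K]\le K/2$ there. The Neumann series
therefore yields a function $H$ with $H=K+a\G[H\one_A]$ and $K\le H\le2K$.

Let $w\in H^1_0(\Om)$ solve $-\Delta w-aw=aH\one_{E'}$. By coercivity $w\ge0$, and
$w\in C_0(\Om)$ because $\Delta w\in L^2$. Then $H+w\ge K$ is a natural solution.

For the other cases we repeat the argument of~\cite[Proposition~3.1]{H}. A
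positive solution satisfies
$\int(|\nabla\xi|^2+\lambda\xi^2)=\int u^2|\nabla(\xi/u)|^2$ for
$\xi\in C_c^\infty(\Om)$. Let $\xi$ tend in $H^1_0$ to the first eigenfunction
$\phi_1\in C_0(\Om)$. We obtain $\lambda\ge-\Lambda_1$, and $\phi_1/u$ is constant
in the case of equality.
\end{proof}

\section{Negative-power absorption}\label{sec:negabs}
The construction is the same for all $k<1$.

\begin{proposition}\label{prop:suff}
Let $\lambda>0$ and $k<1$, and assume~\eqref{eq:A}. Then there is a natural
solution of mass $c$ for every sufficiently large $c$.
\end{proposition}
\begin{proof}
Put $\underline u=cK-\lambda\max\{1,2^{-k}\}c^k\G[K^k]$. For large $c$ we have
$cK/2\le\underline u\le cK$, and hence
$\Delta\underline u\ge\lambda\underline u^k$. The function $cK$ is a
supersolution. A solution between the two is natural and has mass $c$.
\end{proof}

\begin{proposition}\label{prop:neg}
Let $\lambda>0$ and $k\le0$. If a natural solution exists, then $k>-1$
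and~\eqref{eq:A} holds.
\end{proposition}
\begin{proof}
Write $k=-p$. The bounded analytic function $f$ has vertical limits almost
everywhere on $\R$. By the F.~and M.~Riesz theorem, there are $\xi_1<\xi_2$ at
which these limits are different. By the Cauchy--Schwarz inequality,
$\int_{\xi_1}^{\xi_2}m(s+iy)\dd s\ge c>0$ for $0<y<y_0$, where $y_0$ is small. On
$Q=(\xi_1,\xi_2)\times(0,y_0)$ we have $v\le Cy$ by~\eqref{eq:upper}. The Riesz
measure of $v$ is locally finite in the plane, so
\[
 \infty>\int_Qmv^{-p}\ge c\int_0^{y_0}y^{-p}\dd y .
\]
Hence $p<1$.

Next we show that $\int_\Om gu^{-p}<\infty$. This is clear for $p=0$. Let $0<p<1$
and $\gamma=2/(1+p)>1$. By~\cite[Lemma~4.3]{H}, every positive solution of
$\Delta u=\lambda u^{-p}$ in a disc $B_{2R}$ satisfies
\[
 \sup_{B_R}u\le C\big(\inf_{B_R}u+R^\gamma\big),\qquad C=C(p,\lambda).
\]
It follows that $\int_{B_{R/2}}u^{-p}\le CR^\gamma$. Indeed, if
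$\inf_{B_R}u\ge R^\gamma$, this holds because $2-p\gamma=\gamma$. Otherwise
$\sup_{B_R}u\le CR^\gamma$, and we test the equation with a cutoff. In particular,
\[
 \int_{B(x,d(x)/4)}u^{-p}\le Cd(x)^\gamma\le Cd(x)\qquad(x\in\Om).
\]
Multiply by $g(x)d(x)^{-2}$ and integrate in $x$. On these discs $g$ and $d$ vary
by bounded factors, so Fubini's theorem gives
\[
 \int_\Om gu^{-p}\le C\int_\Om\frac gd
 \le C\Big(\int_\Om\frac{g^2}{d^2}\Big)^{1/2}
 \le C\Big(\int_D(1+|z|^2)^{-2}\Big)^{1/2}<\infty .
\]
By Lemma~\ref{lem:mass}, $u\le CK$ and $\G[K^{-p}]\le C\G[u^{-p}]\le CK$.
\end{proof}

\section{Sublinear absorption}\label{sec:subabs}
For $0<k<1$ the bound $u\le CK$ gives no control of $K^k$ by $u^k$, and $u/K$ need
not be bounded below. We use~\eqref{eq:key} in place of such a bound.

\begin{proposition}\label{prop:sub}
Let $\lambda>0$ and $0<k<1$. If a natural solution exists, then~\eqref{eq:A}
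holds.
\end{proposition}
\begin{proof}
\emph{Finite mass.} Let $U\Subset\Om$ be a smooth domain, and let $h$ be the
harmonic function in $U$ with boundary values $u+1$. Since
$\Delta(u+1)\le\lambda(u+1)$, comparison with~\eqref{eq:exp} gives
$h\le e^{\lambda C_*|\Om|}(u+1)$. Therefore $\lambda\G_U[u^k]=h-u-1\le C(u+1)$,
with $C$ independent of $U$. Exhausting $\Om$ and applying Lemma~\ref{lem:mass},
we obtain $v\le C\delta$.

\emph{Localization.} We verify~\eqref{eq:Ac}. Let $\xi\in\partial D$ and
$\ell=1+|\xi|$. All constants below are independent of $\xi$. There is a M\"obius
map $T$ with $T(0)=\xi$, sending $B_1^+$ into $D$ and its diameter into
$\partial D$, such that
\[
 |T'|\asymp\ell\ \text{ and }\ \delta\circ T\asymp\ell y\ \text{ on }B_1^+,\qquad
 T(B_{1/4}^+)\supset D\cap B(\xi,c\ell).
\]
For real $\xi$ take an affine map, and on each boundary circle take the rotations
of one fixed map. Outside $B(\xi,c\ell)$ we have $|z-\xi|\ge c'(1+|z|)$. That part
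of the integral in~\eqref{eq:Ac} is at most
$C\int_\Om gK^k\le C\int_\Om g(1+K)$, which is finite by~\eqref{eq:CM}.

Put $V=\ell^{-1}v\circ T$ and $W=\lambda\ell^{k-1}|(f\circ T)'|^2$. In $B_1^+$,
\[
 \Delta V=WV^k,\qquad 0<V\le Cy,\qquad y^{k+1}W\asymp(\delta^{k+1}m)\circ T .
\]
It remains to prove that
\begin{equation}\label{eq:local}
 \int_{B_{1/4}^+}\frac{y^{k+1}W}{|z|^2}\le C .
\end{equation}

\emph{Use of positivity.} Let $r\le1/4$, and let $b,t,t'$ be as in
Lemma~\ref{lem:half}. Fix $z\in B_r^+$ and put $B=B(z,y/2)\subset B_{2r}^+$. By
Koebe's distortion theorem, $W\asymp W(z)$ on $B$. For a small $\kappa>0$
depending only on $k$, the usual dead-core barrier
\[
 Z(\zeta)=\big(\kappa W(z)|\zeta-z|^2\big)^{1/(1-k)}
\]
satisfies $\Delta Z\le WZ^k$ in $B$. If $V\le Z$ on $\partial B$, comparison would
give $V(z)=0$. Hence $V>Z$ somewhere on $\partial B$, and~\eqref{eq:upper} yields
$y^2W(z)\le C(ty)^{1-k}$. In other words, $t^{k-1}y^{k+1}W\le C$ on $B_r^+$.

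\emph{Summation.} The truncation in~\eqref{eq:key} can now be removed. Using the
concavity of $s^{1-k}$, we get
\[
 \frac1{r^2}\int_{B_r^+}y^{k+1}W\le Ct^{-k}(t-t')
 \le C\big(b(4r)^{1-k}-b(2r)^{1-k}\big).
\]
Sum over $r=2^{-j}$, $j\ge2$. The right side telescopes and $b(1)\le C$. This
proves~\eqref{eq:local}.
\end{proof}

\section{Negative-power and sublinear sources}\label{sec:subsource}
\begin{proposition}\label{prop:subsource}
If $\lambda=-a<0$ and $k<1$, there is a natural solution of every mass $c>0$.
\end{proposition}
\begin{proof}
The function $cK$ is a subsolution. For $k<0$ put $\gamma=1/(1-k)\in(0,1)$. Then
$-\Delta\tau^\gamma\ge\gamma\tau^{\gamma k}$, so, as in~\cite[Section~5]{H}, the
function $cK+B\tau^\gamma$ is a supersolution for large $B$.

For $0\le k<1$ put $\overline u=cK+B\G[K+1]$. By~\eqref{eq:CM},
$\overline u\le(c+BC_*|\Om|)(K+1)$. Hence
$a\overline u^k\le B(K+1)=-\Delta\overline u$ for large $B$. In both cases the term
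added to $cK$ is a Green potential that vanishes on the boundary off $O$.
\end{proof}

\section{Superlinear absorption}\label{sec:superabs}
Let $\lambda>0$, $k>1$, and $q=2/(k-1)$. For a large $M=M(k,\lambda)\ge1$, the
Keller--Osserman barrier
\begin{equation}\label{eq:KO}
 M\Big(\frac{R}{R^2-|x-x_0|^2}\Big)^q
\end{equation}
is a supersolution in $B(x_0,R)$. Consequently every positive solution in $\Om$
satisfies $u\le Cd^{-q}$.

\begin{proposition}\label{prop:supersuff}
If~\eqref{eq:B} holds, there is a natural solution of every mass $c>0$.
\end{proposition}
\begin{proof}
Put $\phi=\min\{K^k,Kd^{-2}\}$ and $\eta=\min\{cK,d^{-q}\}$. If
$cK(x)>d(x)^{-q}$, Harnack's inequality gives $\phi\ge C^{-1}K(x)d(x)^{-2}$ on
$B(x,d(x)/2)$, and hence $\G[\phi](x)\ge C^{-1}K(x)$. Thus
\[
 0\le cK-\eta\le C\G[\phi]\quad\text{in }\Om .
\]
Let $U_j$ be a smooth exhaustion of $\Om$, and let $h_j$ be the harmonic function
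in $U_j$ with boundary values $\eta$. Then
$0\le cK-h_j\le C(\G[\phi]-\G_{U_j}[\phi])\to0$.

Let $u_j\ge0$ solve the equation in $U_j$ with boundary values $\eta$. Then
$u_j\le cK$. For $x_0\in U_j$ and $R=d(x_0)/2$, the barrier~\eqref{eq:KO} is at
least $R^{-q}\ge\eta$ in $B(x_0,R)$. Comparison in $U_j\cap B(x_0,R)$ gives
$u_j\le Cd^{-q}$. Therefore $u_j^k\le C\phi$, uniformly in $j$.

A subsequence converges locally uniformly to a solution $u$ with $0\le u\le cK$.
Dominated convergence in $u_j+\lambda\G_{U_j}[u_j^k]=h_j$ gives
$u+\lambda\G[u^k]=cK$. So $u\not\equiv0$, and $u>0$ by the strong maximum
principle.
\end{proof}

\begin{proposition}\label{prop:supernec}
If a natural solution exists, then~\eqref{eq:B} holds.
\end{proposition}
\begin{proof}
For $z\in\Hp$ with $|z|\ge R_0$, put $w=y^{k+1}m$ and
$\vartheta(z)=\min\{\arg z,\pi-\arg z\}$. Let $r\ge2R_0$ and
$A_r=\{z\in\Hp:r/2<|z|<r\}$. Apply Lemma~\ref{lem:half} with $V=v$ and
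$W=\lambda m\one_D$. With $t=b(4r)$ and $t'=b(2r)$, it gives
\begin{equation}\label{eq:s1}
 \int_{A_r}\min\{t^{k-1}w,1\}\le Cr^2\,\frac{t-t'}{t}.
\end{equation}
The function $b$ may be unbounded, in which case $(t-t')/t$ is not summable over
dyadic radii. We gain a power of $t$ by proving, for some $\epsilon>0$, that
\begin{equation}\label{eq:s2}
 \int_{A_r}\min\{w,1\}\le Ct^{-\epsilon}\int_{A_r}\min\{t^{k-1}w,1\}.
\end{equation}

By~\eqref{eq:koebe}, $|\nabla\log w|\le C/y$. Integration along circles gives a
constant $L>0$ such that
\begin{equation}\label{eq:angle}
 N^{-L}\le w(z)/w(z')\le N^L
\end{equation}
whenever $z,z'$ lie in the same closed quadrant, $|z|=|z'|\ge R_0$, and
$\vartheta(z')=N\vartheta(z)$ with $N\ge1$. Integrating also along the imaginary
axis, we find
\[
 C^{-1}\vartheta^Lw(ir)\le w(z)\le C\vartheta^{-L}w(ir)\qquad(r/2\le|z|\le8r).
\]
The bound $u\le Cd^{-q}$ reads $v^{k-1}\le Cy^{k-1}/w$. Hence
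$v^{k-1}\le Cr^{k-1}\vartheta^{-L}/w(ir)$ on this half-annulus.

For every $\sigma>0$, a nonnegative subharmonic function satisfies
$v(z)^\sigma\le C_\sigma r^{-2}\int_{B(z,r)}v^\sigma$;
see~\cite[Theorem~9.20]{GT}. Taking $\sigma L<k-1$ and $|z|=4r$, we obtain
$v(z)^{k-1}\le Cr^{k-1}/w(ir)$. Thus $t^{k-1}w(ir)\le C$, and
\begin{equation}\label{eq:s3}
 t^{k-1}w\le C\vartheta^{-L}\quad\text{on }A_r .
\end{equation}

Since $t\ge b(R_0)>0$, inequality~\eqref{eq:s2} is clear if $t\le1$. Let $t>1$,
and put $\epsilon=(k-1)/(L+1)$ and $N=t^\epsilon$, so that $t^{k-1}=N^{L+1}$.
Where $\vartheta\ge\pi/(2N)$, estimate~\eqref{eq:s3} gives
\[
 w\le Ct^{1-k}N^L\min\{t^{k-1}w,1\}=CN^{-1}\min\{t^{k-1}w,1\}.
\]
Where $\vartheta<\pi/(2N)$, use the map $z\mapsto z'$ of~\eqref{eq:angle}. It is
injective, takes values in $A_r$, and multiplies area by $N$. Moreover
$\min\{w(z),1\}\le\min\{t^{k-1}w(z'),1\}$. This proves~\eqref{eq:s2}.

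Combine \eqref{eq:s1} and~\eqref{eq:s2}:
\[
 \frac1{r^2}\int_{A_r}\min\{w,1\}\le C\,\frac{t-t'}{t^{1+\epsilon}}
 \le C\int_{b(2r)}^{b(4r)}\frac{\dd s}{s^{1+\epsilon}} .
\]
Summation over $r=2^jR_0$, $j\ge1$, gives~\eqref{eq:Bc}.
\end{proof}

\section{Superlinear sources}\label{sec:supersource}
Let $\lambda<0$ and $k=p>1$, and put $q=2/(p-1)$. After multiplying $u$ by a
constant, the equation is $-\Delta u=u^p$. The embedding
$H^1_0(\Om)\hookrightarrow L^{p+1}(\Om)$ is compact, so minimization of the Sobolev
quotient gives a positive solution in $H^1_0(\Om)$. It belongs to $C_0(\Om)$
because $u^p\in L^2$. Thus a natural solution always exists. We now construct
unbounded ones.

\subsection{A local bound at a Lipschitz boundary}
\begin{lemma}\label{lem:bound}
Let $\phi:\R\to\R$ be $L$-Lipschitz, and put $\Om_\phi=\{x_2>\phi(x_1)\}$. Let
$u\ge0$ be continuous on $\overline{B(P,r)}$, vanish outside $\Om_\phi$, and solve
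$-\Delta u=u^p$ in $B(P,r)\cap\Om_\phi$. Then $u(P)\le C(p,L)\,r^{-q}$.
\end{lemma}
\begin{proof}
Assume $u(P)>0$, and let $x_0$ maximize $(r-|x-P|)^qu(x)$. Put
\[
 w(x)=\frac{u(x_0+u(x_0)^{-1/q}x)}{u(x_0)},\qquad
 R=\tfrac12(r-|x_0-P|)\,u(x_0)^{1/q}\ge\tfrac r2\,u(P)^{1/q}.
\]
On $B_R=B(0,R)$ the function $w$ satisfies the same hypotheses, for a rescaled
graph which we again call $\phi$. Moreover $w(0)=1$ and $w\le2^q$. We must
bound~$R$, and may assume that it is large.

Approximating $w$ by $(w-s)_+$ as $s\downarrow0$, we see that
$\Delta w=\sigma-w^p$, where $\sigma$ is a nonnegative measure on the graph. Since
$w$ is bounded, this also gives $w\in H^1_{\rm loc}(B_R)$. Choose
$\zeta\in C_c^\infty(B_R)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R/2}$, and
$R|\nabla\zeta|+R^2|D^2\zeta|\le C$. Put
$\mathcal E=\int(|\nabla w|^2+w^{p+1})\zeta^2$.

\emph{A Rellich inequality.} We claim that, for $\psi\in C_c(\R^2)$,
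\begin{equation}\label{eq:rellich}
 \Big(\int\psi\zeta^2\dd\sigma\Big)^2
 \le\frac{C\mathcal E}{R}\int_\R\psi(x_1,\phi(x_1))^2\dd x_1 .
\end{equation}
Take $\chi\in C_c^\infty(B_R)$ equal to one near the support of $\zeta$. On
$U=B_R\cap\Om_\phi$ we have $\chi w\in H^1_0(U)$ and
$F:=-\Delta(\chi w)\in L^2(U)$. Let $\phi_j>\phi$ be smooth $L$-Lipschitz functions
converging uniformly to $\phi$. Put $U_j=B_R\cap\Om_{\phi_j}$, and let
$w_j\in H^1_0(U_j)$ solve $-\Delta w_j=F$. The functions $w_j$ are the orthogonal
projections of $\chi w$, so $w_j\to\chi w$ in $H^1$. They are locally $H^2$ up to
the graph of $\phi_j$. With $\eta=\zeta^4$, Rellich's identity for the field
$\eta e_2$ is
\[
 \frac12\int_\R(\eta|\nabla w_j|^2)(x_1,\phi_j(x_1))\dd x_1
 =\int_{U_j}\Big(\eta F\,\partial_2w_j-\partial_2w_j\,\nabla w_j\cdot\nabla\eta
 +\frac12|\nabla w_j|^2\partial_2\eta\Big).
\]
The first term on the right tends to
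$\int\eta w^p\partial_2w=-(p+1)^{-1}\int w^{p+1}\partial_2\eta$. Since
$|\nabla\eta|\le C\zeta^2/R$, the limit of the right side is at most
$C\mathcal E/R$.

In $B_R$, the signed measure $\sigma_j=\Delta w_j+F\one_{U_j}$ lives on the graph
of $\phi_j$. Its density with respect to $\dd x_1$ is at most
$\sqrt{1+L^2}\,|\nabla w_j|$ in absolute value. Near the support of $\zeta$ we have
$\sigma_j\to\sigma$ in distributions. The Cauchy--Schwarz inequality
gives~\eqref{eq:rellich} for smooth $\psi$, and then for all $\psi$ by
approximation.

\emph{An upper bound for $\mathcal E$.} In the plane $\int|\Delta\zeta^2|\le C$.
Testing the equation with $w\zeta^2$ and with $\zeta^2$ gives
\[
 \mathcal E\le C\int w^p\zeta^2+C\le C\int\zeta^2\dd\sigma+C .
\]
Use~\eqref{eq:rellich} with $\one_{B_R}\le\psi\le\one_{B_{2R}}$. We obtain
$\mathcal E\le C\mathcal E^{1/2}+C$, and hence $\mathcal E\le C$.

\emph{A lower bound for $\sigma$.} Since $w(0)=1$ and $\Delta w\ge-2^{pq}$, the
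mean value inequality gives $\int_{B_1}w^p\ge c_0$ for some $c_0=c_0(p)>0$. For
$1<\rho<R$ the mean of $w$ on $\partial B_\rho$ is nonnegative. Jensen's formula
therefore gives
\[
 \int_{B_\rho}\log\frac{\rho}{|x|}\dd\sigma
 \ge\int_{B_\rho}w^p\log\frac{\rho}{|x|}-2\pi\ge c_0\log\rho-2\pi .
\]
Fix $\rho=\rho(p)$ so that the right side equals one. If $R>2\rho$,
apply~\eqref{eq:rellich} to truncations of $\log_+(\rho/|x|)$. This gives
$1\le C/R$, which completes the proof.
\end{proof}

\subsection{Global realization of the singular branch}
Assume that, after a rotation, $\Om\cap B(O,4\rho)=\Om_\phi\cap B(O,4\rho)$ for a
Lipschitz function $\phi$. Put $N(u)=\sup_{\Om\setminus B(O,\rho)}u$.

\begin{proposition}\label{prop:branch}
There is $s_0>0$ such that, for every $s\in(0,s_0)$, the equation $-\Delta u=u^p$
has an unbounded natural solution with $N(u)=s$.
\end{proposition}
\begin{proof}
\emph{A gap for bounded solutions.} There is $s_0>0$ such that $N(u)\ge s_0$ for
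every positive solution $u\in C_0(\Om)$. Otherwise take such solutions $u_j$ with
$N(u_j)\to0$. They are uniformly bounded by Lemma~\ref{lem:bound}. Since
$u_j=\G[u_j^p]$, a subsequence converges uniformly to a nonnegative solution. The
limit vanishes on an open set, and hence identically. This contradicts
$1\le\|\tau\|_\infty\|u_j\|_\infty^{p-1}$.

\emph{A forced problem.} Fix $s\in(0,s_0)$. Choose discs $B_j$ whose concentric
triples satisfy $3B_j\subset\Om\cap B(O,\rho/j)$. On the cone $X$ of nonnegative
functions in $C_0(\Om)$, consider the compact maps
\[
 T_c(u)=\G[u^p+c\one_{B_j}],\qquad c\ge0 .
\]
We claim that, for each $j$, some $T_c$ has a fixed point $u_j$ with $N(u_j)=s$.

First let $u=T_c(u)$ with $N(u)\le s$. Lemma~\ref{lem:bound}, applied in discs that
miss $B_j$, gives $u\le C_j$ outside $2B_j$. Evaluating $u=T_c(u)$ at a point of
$\partial(2B_j)$ gives $c+\int_{2B_j}u^p\le C_j$. In $2B_j$ we have
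$u\le C_j+\G_{2B_j}[u^p+c\one_{B_j}]$. The operator $\G_{2B_j}$ is bounded from
$L^1$ to $L^{2p}$ and from $L^2$ to $L^\infty$. Hence $c+\|u\|_\infty<M_j$, for a
constant $M_j$ independent of $u$ and $c$.

Suppose that the claim fails. Then no $T_c$ has a fixed point on the relative
boundary of $\mathcal U=\{u\in X:N(u)<s,\ \|u\|_\infty<M_j\}$. The fixed point
index of $T_c$ on $\mathcal U$ is thus independent of $c$;
see~\cite[Section~11]{Amann}. It is zero for $c=M_j$, since there is no fixed point
in $\mathcal U$. For $c=0$ the only fixed point in $\mathcal U$ is zero, by the
choice of $s_0$. Its index is one, because
$\|T_0(u)\|_\infty\le C\|u\|_\infty^p$. This contradiction proves the claim.

\emph{Passage to the limit.} Fix $0<r<\rho$. For large $j$ we have
$B_j\subset B(O,r/2)$, and Lemma~\ref{lem:bound} gives $u_j\le C_r$ on
$\Om\setminus B(O,r)$. Let $H_r$ be the harmonic function in the regular open set
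$\Om\setminus\overline{B(O,r)}$ with boundary values $(2-|x-O|/r)_+$. By the
maximum principle,
\[
 u_j\le C_rH_r+C_r^p\tau\quad\text{in }\Om\setminus\overline{B(O,r)} .
\]
The right side vanishes continuously on $\partial\Om\setminus B(O,2r)$. Together
with interior estimates, this gives a subsequence converging uniformly on
$\Om\setminus B(O,r)$ for every $r>0$. The limit $u$ solves $-\Delta u=u^p$,
vanishes on the boundary off $O$, and has $N(u)=s$. It is positive by the strong
maximum principle.

If $u$ were bounded, then $u-\G[u^p]$ would be a bounded harmonic function with
zero boundary values except at one point. It would vanish, so $u\in C_0(\Om)$.
This is impossible because $s<s_0$.
\end{proof}

\section{The existence range}\label{sec:range}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:singular}]
The cases $\lambda=0$ and $k=1$ are in Section~\ref{sec:elementary}. For $k=1$,
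condition~\eqref{eq:A} always holds by~\eqref{eq:CM}. For $\lambda>0$, use
Propositions~\ref{prop:suff}, \ref{prop:neg}, and~\ref{prop:sub} when $k<1$, and
Propositions~\ref{prop:supersuff} and~\ref{prop:supernec} when $k>1$. For
$\lambda<0$ and $k<1$, use Proposition~\ref{prop:subsource}. In these nonlinear
cases we obtained a solution for each positive mass in an interval. Such solutions
are distinct and unbounded. Finally, for $\lambda<0$ and $k>1$,
Section~\ref{sec:supersource} gives a natural solution in every domain, and
Proposition~\ref{prop:branch} gives the unbounded family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polygon}]
Let $\xi_i\in\partial D$ correspond to the vertices other than $O$. At a
Dini-smooth corner of angle $\pi\beta\in(0,2\pi]$ with preimage $\xi$, one has
$|f'|\asymp|z-\xi|^{\beta-1}$; see~\cite[Theorem~3.9]{Pom}. This local statement
includes smooth points, where $\beta=1$. Applying it also at infinity, after an
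inversion, we get
\[
 m\asymp(1+|z|)^{-2-2\theta/\pi}\prod_i\min\{1,|z-\xi_i|\}^{2\theta_i/\pi-2}.
\]
For $k>1$, condition~\eqref{eq:Bc} thus holds exactly when $k<1+2\theta/\pi$.

Let $k\le1$. Solvability requires $k>-1$ by Proposition~\ref{prop:neg}, and
$k>1-2\theta_i/\pi$ by~\eqref{eq:Ac} with $\xi=\xi_i$. Conversely, assume these
inequalities and put $\varrho(z)=\min\{1+|z|,|z-\xi_1|,\dots,|z-\xi_n|\}$. Then
$\varrho^{k+1}m$ is bounded and $\varrho^{k-1}m$ is integrable. On
$B(\xi,\varrho(\xi)/2)$ we have $m\le C\varrho(\xi)^{-k-1}$ and
$\delta\le|z-\xi|$, so this disc makes a bounded contribution to~\eqref{eq:Ac}.
Outside it $\varrho\le3|z-\xi|$ and $\delta\le\varrho$, so the integrand is at most
$9\varrho^{k-1}m$. Hence~\eqref{eq:Ac} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
If $k<k'\le1$, then $K^{k'}\le K^k+K$. If $1<k'<k$, then
$\min\{K^{k'},Kd^{-2}\}\le K+\min\{K^k,Kd^{-2}\}$. By~\eqref{eq:CM}, the set
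$I(\Om,O)$ is therefore an interval containing $1$. It lies in $(-1,\infty)$ by
Proposition~\ref{prop:neg}.

The map $f$ is univalent in the half-plane $\{y>R_0\}$. Koebe's distortion theorem
gives $m\ge c|z|^{-6}$ for large $z$ in the sector $\{y>|z|/2\}$.
Hence~\eqref{eq:Bc} fails for $k\ge5$. The cardioid $f(\Hp)$ with
$f(z)=(z+i)^{-2}$ is the case $\theta=2\pi$, $n=0$ of
Corollary~\ref{cor:polygon}.
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $\beta=\theta/\pi\in(0,2)$, and put $f(z)=1/(\zeta^\beta\log\zeta)$ on $\Hp$,
where $\zeta=a-iz$. For large $a$, the derivative
$\zeta^{\beta-1}(1+\beta\log\zeta)$ of the denominator has positive real part in
$\{\operatorname{Re}\zeta>a-1\}$. So $f$ is bounded and univalent. The boundary of
$\Om=f(\Hp)$ is analytic away from $O=0$, where two $C^1$ arcs meet at the angle
$\theta$. Here $m\asymp|\zeta|^{-2-2\beta}(\log|\zeta|)^{-2}$, and the computation
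above gives $I(\Om,O)=(-1,1+2\theta/\pi]$. Thus the angle alone does not decide the
critical case.
\end{remark}

\end{document}
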